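\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\mathfrak r}
\newcommand{\dist}[1]{\|#1\|_{\R/\Z}}

\begin{document}

\title[Ac spectrum for weak Liouvillean frequencies]
{A short proof of absolutely continuous spectrum for multifrequency
quasiperiodic Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hou, Wang and Zhou showed that small analytic quasiperiodic potentials
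produce absolutely continuous spectrum when the frequency is weak
Liouvillean, and also for a family of super-Liouvillean frequencies in
dimension two. We give one short proof of both results and of the
$C^\infty$ rotations reducibility theorems behind them. A step of the
iteration consists of a scalar contraction and a truncated cohomological
equation, and it returns to the same constant rotation.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\T^d=\R^d/\Z^d$, let $v\in C^\omega(\T^d,\R)$, and let $\alpha\in\R^d$
be rationally independent, meaning that $\la k,\alpha\ra\notin\Z$ for
$k\in\Z^d\setminus\{0\}$. We study the operators
\[
(H_{v,\alpha,\phi}u)_n=u_{n+1}+u_{n-1}+v(\phi+n\alpha)u_n,
\qquad \phi\in\T^d,
\]
on $\ell^2(\Z)$. They all have the same absolutely continuous (ac) spectrum
\cite{LS}, written $\Sigma_{ac}(v,\alpha)$. The question is for which
$\alpha$ the set $\Sigma_{ac}(\lambda v,\alpha)$ is nonempty at small coupling
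$\lambda>0$.

For Diophantine $\alpha$ a positive answer goes back to Dinaburg and Sinai
\cite{DS}, and Eliasson \cite{E} proved that the spectrum is then purely ac.
When $d=1$, irrationality is enough, by the work of Avila, Fayad and Krikorian
\cite{AFK} and of Hou and You \cite{HY}. Argentieri and Fayad \cite{AF} later
found a simpler one-frequency scheme, which also handles smooth potentials.
When $d\ge2$, some arithmetic hypothesis is needed, in view of an example of
Avila and Jitomirskaya described in \cite{HWZ}. The purpose of this paper is
to give a short proof of the multifrequency results of Hou, Wang and Zhou
\cite{HWZ}.

\subsection{Weak Liouvillean frequencies}
Write $\alpha=(\tilde\alpha,\alpha')$ with $\tilde\alpha\in\R\setminus\Q$ and
$\alpha'\in\T^{d-1}$, and let $\tilde p_n/\tilde q_n$ be the convergents of
$\tilde\alpha$. As in \cite{HWZ}, $\alpha$ is called \emph{weak Liouvillean},
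written $\alpha\in WL$, if
\begin{equation}\label{WL1}
\sup_{n>0}\frac{\ln\ln\tilde q_{n+1}}{\ln\tilde q_n}<\infty
\end{equation}
and, for some $\gamma,\tau>0$,
\begin{equation}\label{WL2}
\dist{m\tilde\alpha+\la l,\alpha'\ra}\ge\frac{\gamma}{(|m|+|l|)^{\tau}}
\qquad(m\in\Z,\ l\in\Z^{d-1}\setminus\{0\}).
\end{equation}

\begin{Theorem}[{\cite[Theorem 1.1]{HWZ}}]\label{main}
For every $\alpha\in WL$ and $v\in C^\omega(\T^d,\R)$ there is
$\lambda_0(\alpha,v)>0$ such that $\Sigma_{ac}(\lambda v,\alpha)$ has positive
Lebesgue measure whenever $0<\lambda<\lambda_0$.
\end{Theorem}

Put
$\beta(\alpha)=\limsup_{|k|\to\infty}|k|^{-1}\ln\dist{\la k,\alpha\ra}^{-1}$.
The next statement contains Corollary 1.1 and Theorem 1.2 of \cite{HWZ}.

\begin{Corollary}\label{cor}
Let $d\ge2$ and $\beta_*\in[0,\infty]$. There is $\alpha\in\T^d$ with
$\beta(\alpha)=\beta_*$ for which the conclusion of Theorem \ref{main} holds
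for all $v\in C^\omega(\T^d,\R)$.
\end{Corollary}

\subsection{Two-dimensional frequencies}
In \cite{HWZ} the case $\beta_*=\infty$ is reached through a second family of
frequencies. Corollary \ref{cor} does not need this family, but our proof
covers it too. For $\chi\ge5$, let $\Omega(\chi)$ consist of the rationally
independent $\alpha=(\tilde\alpha,\alpha')\in\T^2$ whose convergents
$\tilde p_n/\tilde q_n$ and $p_n'/q_n'$ satisfy, for $n\ge1$,
\begin{equation}\label{Omega}
\begin{gathered}
\tilde q_n>e^{q'_{n-1}},\qquad \tilde q_n^5<q_n'<4\tilde q_n^{\chi},\\
\gcd(\tilde q_n,q'_{n-1})=\gcd(\tilde q_n,q_n')=1 .
\end{gathered}
\end{equation}

\begin{Theorem}[\cite{HWZ}]\label{main2}
The conclusion of Theorem \ref{main} also holds for every
$\alpha\in\Omega(\chi)$ and $v\in C^\omega(\T^2,\R)$.
\end{Theorem}

\subsection{Relation to earlier proofs}
The proof of Theorem \ref{main} in \cite{HWZ} picks its scales with the CD
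bridges of \cite{AFK} and works on strips with two different widths. It solves
a homological equation with variable coefficients, runs an inner KAM iteration
within each step of the outer one, and ends each step by undoing one of the
conjugations. Theorem \ref{main2} is proved there by a second scheme.

Our starting point is that a single Fourier cutoff $N$ per step is enough,
provided that the divisors $\dist{\la k,\alpha\ra}$ below the cutoff are at
least $e^{-N^{1/4}}$. Such divisors force the strip to shrink drastically, but
the error still beats every power of the new width. For $\alpha\in WL$, a
suitable cutoff is the minimum of a denominator $\tilde q_{n+1}$ and a power
of the current inverse width. None of the devices listed above is then needed,
and the two theorems have the same proof.

The two operations in our step have known ancestors. Removing all nonresonant
terms at once, by solving a nonlinear equation, is an idea of Hou and You
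\cite{HY}; see \cite{CCYZ} for cocycles. Lemma \ref{offdiag} is a scalar form
of it. Controlling a large rotation through its imaginary part on a thin strip
comes from \cite{YZ,KWYZ}. These two ideas are already combined in
\cite[Section 5]{HWZ} for $\alpha\in\Omega(\chi)$, and that is the earlier
argument closest to ours. The arithmetic in our Section \ref{sec-omega} follows
\cite[Lemmas 5.1 and 5.2]{HWZ}. We prove all of these ingredients below, and
quote only classical facts about continued fractions, rotation numbers and
spectral measures.

\section{Preliminaries}

\subsection{Notations on functions}
For $k\in\Z^d$ let $|k|=\sum_j|k_j|$. Matrices carry the operator norm. The
space $C^\omega_h(\T^d,*)$ consists of the $*$-valued maps on $\T^d$ with a
bounded holomorphic extension to the strip $\max_j|\Im\phi_j|<h$. The supremum
norm on this strip is $\|\cdot\|_h$, and that on $\T^d$ is $\|\cdot\|_0$. For
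scalar $f$ we also use the Banach algebra norm
\[
|f|_h=\sum_{k\in\Z^d}|\hat f(k)|e^{2\pi|k|h}\ \ge\ \|f\|_h .
\]
Let $\mathcal T_Nf$ be the part of the Fourier series with $|k|<N$, and let
$\mathcal R_Nf=f-\mathcal T_Nf$. For $0<h\le1$,
\begin{equation}\label{norms}
|f|_{h/2}\le(2/h)^d\|f\|_h,\qquad
\|\mathcal R_Nf\|_{h/4}\le e^{-Nh}|f|_{h/2}.
\end{equation}
The first bound follows by summing $|\hat f(k)|\le\|f\|_he^{-2\pi|k|h}$, and the
second holds term by term. We write
\[
f^+(\phi)=f(\phi+\alpha),\qquad f^*(\phi)=\overline{f(\bar\phi)} .
\]
Both operations preserve all these norms.

Let $R_\theta$ be the rotation of $\R^2$ by the angle $2\pi\theta$, and let
$V=\frac1{\sqrt2}\left(\begin{smallmatrix}1&i\\1&-i\end{smallmatrix}\right)$,
a unitary matrix. Every real analytic $2\times2$ matrix function has the form
\[
[a,b]:=V^{-1}\begin{pmatrix}a&b\\ b^*&a^*\end{pmatrix}V
\]
with complex valued analytic $a,b$. We have $\det[a,b]=aa^*-bb^*$ and
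\[
\max(\|a\|_h,\|b\|_h)\le\|[a,b]\|_h\le\|a\|_h+\|b\|_h .
\]
If $g$ is real on $\T^d$, then $R_g=[e^{2\pi ig},0]$. For complex $\theta$ one
has $\|R_\theta\|=e^{2\pi|\Im\theta|}$.

\subsection{Continued fraction expansion}
The convergents $p_n/q_n$ of an irrational number $\xi$ are in lowest terms and
satisfy
\begin{equation}\label{cf}
|q_n\xi-p_n|\le\frac1{q_{n+1}},\qquad
\dist{m\xi}\ge\frac1{2q_{n+1}}\quad(0<|m|<q_{n+1}).
\end{equation}

\subsection{Cocycles and the fibered rotation number}
A continuous map $A:\T^d\to SL(2,\R)$ defines the cocycle
$(\alpha,A):(\phi,u)\mapsto(\phi+\alpha,A(\phi)u)$. It is \emph{bounded} if the
products $A(\phi+(n-1)\alpha)\cdots A(\phi)$ are bounded uniformly in $n$ and
$\phi$. It is \emph{$C^\infty$ rotations reducible} if $(B^+)^{-1}AB$ takes
values in $SO(2,\R)$ for some $B\in C^\infty(\T^d,SL(2,\R))$. The second
property implies the first.

If $A$ is homotopic to the identity, its action on the unit circle
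$\R/\Z$ of $\R^2$ lifts to a map of $\T^d\times\R$. The mean displacement in
$\R$ along an orbit exists and is the same for all orbits \cite{H,JM}. Its
class modulo $1$ is the \emph{fibered rotation number} $\rho(\alpha,A)$.

\begin{Lemma}\label{rot}
\textup{(1)} If $A$ and $B$ are homotopic to the identity, then
$\rho(\alpha,(B^+)^{-1}AB)=\rho(\alpha,A)$.

\textup{(2)} If $\theta\in\R$ and $\|A-R_\theta\|_h<1$, then
$\|A-R_{\rho(\alpha,A)}\|_h\le3\|A-R_\theta\|_h$.
\end{Lemma}

\begin{proof}
A lift of $B$ moves points by a bounded amount, which gives (1). In (2), $A$ is
homotopic to the identity, and the angle between $A(\phi)u$ and $R_\theta u$
never exceeds $\arcsin\|A-R_\theta\|_0\le\frac\pi2\|A-R_\theta\|_0$. Averaging
along an orbit gives
$\|R_{\rho(\alpha,A)}-R_\theta\|\le\frac\pi2\|A-R_\theta\|_0$.
\end{proof}

The Schr\"odinger cocycle is given by
$S_{E-v}=\left(\begin{smallmatrix}E-v&-1\\1&0\end{smallmatrix}\right)$. Its
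rotation number $\rho_v(E)\in[0,\frac12]$ is continuous in $E$. Let $\mu_\phi$
be the spectral measure of $H_{v,\alpha,\phi}$ for the unit vector at the site
$0$. The integrated density of states satisfies \cite{JM,DeS}
\[
\mathcal N_v(E):=\int_{\T^d}\mu_\phi((-\infty,E])\,d\phi=1-2\rho_v(E).
\]
Since this distribution function is continuous,
\begin{equation}\label{dos}
\int_{\T^d}\mu_\phi(\rho_v^{-1}(X))\,d\phi=2\,\mathrm{Leb}(X)
\qquad\text{for Borel }X\subset[0,\tfrac12].
\end{equation}
The min-max principle gives
$\mathcal N_0(E-\|v\|_0)\le\mathcal N_v(E)\le\mathcal N_0(E+\|v\|_0)$. Also
$\mathcal N_0(2\cos2\pi\varrho)=1-2\varrho$ for $0\le\varrho\le\frac12$. Hence
\begin{equation}\label{energy}
|E-2\cos2\pi\rho_v(E)|\le\|v\|_0\qquad\text{if }0<\rho_v(E)<\tfrac12 .
\end{equation}

\section{Proof of main results}

We use the following classical consequence of subordinacy theory.

\begin{Proposition}[\cite{GP,Si}]\label{sub}
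If $(\alpha,S_{E-v})$ is bounded for each $E$ in a Borel set $\mathcal E$, then
for every $\phi$ the restriction of $\mu_\phi$ to $\mathcal E$ is absolutely
continuous.
\end{Proposition}

The arithmetic enters only through the next condition.

\begin{Definition}\label{adm}
Let $M\ge1$. A pair $(\alpha,\varrho)$ is \emph{$M$-admissible} if for every
$x\ge M$ there is a real number $N\ge x$ such that
\begin{align}
\dist{\la k,\alpha\ra}&\ge e^{-N^{1/4}}&&(0<|k|<N),\label{A1}\\
\dist{2\varrho+\la k,\alpha\ra}&\ge x^{-M}&&(|k|<N).\label{A2}
\end{align}
\end{Definition}

\begin{Theorem}\label{red}
Given $M\ge1$ and $\fr>0$, there is $\eps_*=\eps_*(d,M,\fr)>0$ with the
following property. If $A\in C^\omega_\fr(\T^d,SL(2,\R))$ satisfies
$\|A-R_{\varrho_0}\|_\fr<\eps_*$ for some $\varrho_0\in\R$, and
$(\alpha,\rho(\alpha,A))$ is $M$-admissible, then $(\alpha,A)$ is $C^\infty$
rotations reducible.
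\end{Theorem}

For $\gamma',\tau'>0$, let $D_\alpha(\gamma',\tau')$ be the set of $\varrho$
such that
\[
\dist{2\varrho+\la k,\alpha\ra}\ge\gamma'(1+|k|)^{-\tau'}
\qquad\text{for all }k\in\Z^d .
\]

\begin{Lemma}\label{arith}
Let $\alpha$ belong to $WL$ or to $\Omega(\chi)$. There is
$M=M(\alpha,\gamma',\tau')$ such that $(\alpha,\varrho)$ is $M$-admissible for
all $\varrho\in D_\alpha(\gamma',\tau')$.
\end{Lemma}

These two statements are proved in Sections \ref{sec-red} and \ref{sec-arith}.
Applied to $A=R_{\varrho_0}e^F$, they give both reducibility results
\cite[Theorems 3.1 and 3.2]{HWZ}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
Fix $\fr$ with $v\in C^\omega_\fr(\T^d,\R)$, and take $\tau'=d+1$. The series
$\sum_k(1+|k|)^{-\tau'}$ converges, so we can fix $\gamma'>0$ for which
$X=D_\alpha(\gamma',\tau')\cap[0,\frac12]$ has positive measure. Let $M$ and
$\eps_*$ be given by Lemma \ref{arith} and Theorem \ref{red}. Suppose that
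$2\lambda\|v\|_\fr<\gamma'\eps_*$, and put
$\mathcal E=\rho_{\lambda v}^{-1}(X)$.

Let $E\in\mathcal E$ and $\varrho=\rho_{\lambda v}(E)$. The condition at $k=0$
gives $\sin2\pi\varrho\ge2\gamma'$. The matrix
\[
P=\frac1{\sqrt{\sin2\pi\varrho}}
\begin{pmatrix}\cos2\pi\varrho&-\sin2\pi\varrho\\1&0\end{pmatrix}\in SL(2,\R)
\]
satisfies $P^{-1}S_{2\cos2\pi\varrho}P=R_\varrho$ and $\|P\|^2\le1/\gamma'$. By
\eqref{energy},
\[
\|P^{-1}S_{E-\lambda v}P-R_\varrho\|_\fr\le2\lambda\|v\|_\fr/\gamma'<\eps_* .
\]
Theorem \ref{red} shows that $(\alpha,S_{E-\lambda v})$ is bounded.

By \eqref{dos}, there is a phase $\phi$ for which the spectral measure of
$H_{\lambda v,\alpha,\phi}$ gives positive mass to $\mathcal E$. By
Proposition \ref{sub}, its restriction to $\mathcal E$ is absolutely
continuous. Thus $\Sigma_{ac}(\lambda v,\alpha)$ supports a nonzero absolutely
continuous measure, and so has positive Lebesgue measure.
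\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Define the partial quotients of $\tilde\alpha$ recursively by
$a_{n+1}=\lceil2e^{\beta_*\tilde q_n}\rceil$ if $\beta_*<\infty$, and by
$a_{n+1}=\lceil e^{\tilde q_n^2}\rceil$ if $\beta_*=\infty$. Then \eqref{WL1}
holds and $\tilde q_n^{-1}\ln\tilde q_{n+1}\to\beta_*$. For $\tau=d+1$, the set
of $\alpha'$ violating \eqref{WL2} has measure at most
$2\gamma\sum_{k\ne0}|k|^{-d-1}$, which is less than $1$ for small $\gamma$. So
$\alpha=(\tilde\alpha,\alpha')\in WL$ for some $\alpha'$. By \eqref{WL2}, the
modes with $l\ne0$ do not contribute to $\beta(\alpha)$, and then \eqref{cf}
gives $\beta(\alpha)=\beta_*$. Now apply Theorem \ref{main}.
\end{proof}

\begin{Remark}
The arXiv version of \cite{HWZ} asserts in passing that $\beta$ is finite on
$WL$. The example above shows that this is not so under \eqref{WL1}.
\end{Remark}

\section{Proof of Theorem \ref{red}}\label{sec-red}

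Fix an $M$-admissible pair $(\alpha,\varrho)$. The iteration has one parameter,
the width $h$ of the strip. The error allowed at width $h$ is
\[
\eps(h)=e^{-(\ln h)^2},
\]
which tends to $0$ faster than any power of $h$. We say that
$A\in C^\omega_h(\T^d,SL(2,\R))$ belongs to $\mathcal F_h$ if
\[
\rho(\alpha,A)=\varrho\qquad\text{and}\qquad\|A-R_\varrho\|_h\le\eps(h).
\]
In this section $C$ denotes absolute constants. We assume throughout that
$h\le h_*$, where $h_*=h_*(d,M)<1$ is sufficiently small. Given $h$, we let $N$
be the cutoff that Definition \ref{adm} provides for $x=h^{-3}$. In particular
$N\ge h^{-3}$ is large.

\subsection{The off-diagonal equation}
We first conjugate $A$ to a nonconstant rotation, up to an error that is
exponentially small in $Nh$. This uses only \eqref{A2}.

\begin{Lemma}\label{offdiag}
If $A\in\mathcal F_h$, there are $Z\in C^\omega_{h/2}(\T^d,SL(2,\R))$ and
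$g\in C^\omega_{h/2}(\T^d,\R)$ such that
\begin{gather*}
\|Z-I\|_{h/2}\le\eps(h)^{1/2},\qquad |g-\varrho|_{h/2}\le1,\\
\|(Z^+)^{-1}AZ-R_g\|_{h/4}\le e^{-Nh}.
\end{gather*}
\end{Lemma}

\begin{proof}
Put $\zeta=e^{2\pi i\varrho}$ and write $A=[a,b]$ with $a=\zeta+f$. By
\eqref{norms}, both $|f|_{h/2}$ and $|b|_{h/2}$ are at most
$\eta:=(2/h)^d\eps(h)$. Since $h$ is small,
\[
4\eta h^{-3M}\le\delta:=\eps(h)^{2/3}.
\]
We look for $Z=[c,cz]$ with $z$ small and $c=(1-zz^*)^{-1/2}$. Here and below,
roots and logarithms are defined by their power series at $1$. Then $c^*=c$,
$\det Z=1$ and $Z^{-1}=[c,-cz]$. Multiplying out, we find
$(Z^+)^{-1}AZ=[\tilde a,\tilde b]$ with
\begin{align*}
\tilde a&=cc^+\big(a+bz^*-z^+(b^*+a^*z^*)\big),\\
\tilde b&=cc^+\big(az+b-z^+(a^*+b^*z)\big)=cc^+\big(\mathcal Lz+Q(z)\big),
\end{align*}
where
\[
\mathcal Lz=\zeta z-\bar\zeta z^+,\qquad Q(z)=b+fz-f^*z^+-b^*zz^+ .
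\]

Consider the space of trigonometric polynomials $z=\mathcal T_Nz$ with the norm
$|\cdot|_{h/2}$. The operator $\mathcal L$ multiplies $\hat z(k)$ by
$\zeta-\bar\zeta e^{2\pi i\la k,\alpha\ra}$, which has modulus at least
$h^{3M}$ by \eqref{A2}. On the closed unit ball, $Q$ is bounded by $4\eta$ and
is $4\eta$-Lipschitz. Therefore
\[
z\longmapsto-\mathcal L^{-1}\mathcal T_NQ(z)
\]
is a contraction of this ball, and its fixed point satisfies
$|z|_{h/2}\le\delta$.

For this $z$ we have $\|Z-I\|_{h/2}\le C\delta\le\eps(h)^{1/2}$ and
$\tilde b=cc^+\mathcal R_NQ(z)$. Using \eqref{norms} for the last bound, we get
\[
|\tilde a-\zeta|_{h/2}\le C\delta,\qquad|\tilde b|_{h/2}\le C\delta,\qquad
\|\tilde b\|_{h/4}\le C\delta e^{-Nh}.
\]
Define $g$ by
$2\pi i(g-\varrho)=\log(\bar\zeta\tilde a)-\frac12\log(1+\tilde b\tilde b^*)$.
Then $|g-\varrho|_{h/2}\le C\delta\le1$ and
$\tilde a=e^{2\pi ig}(1+\tilde b\tilde b^*)^{1/2}$. On $\T^d$ we have
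$|\tilde a|^2=1+|\tilde b|^2$, so $g$ is real there. Finally,
\[
\|[\tilde a,\tilde b]-R_g\|_{h/4}
\le\|\tilde a-e^{2\pi ig}\|_{h/4}+\|\tilde b\|_{h/4}
\le C\|\tilde b\|_{h/4}\le e^{-Nh}.\qedhere
\]
\end{proof}

\subsection{KAM step}
Next we use \eqref{A1} to make the rotation constant again, on a thinner strip.

\begin{Proposition}[Iterative Lemma]\label{step}
Let $A\in\mathcal F_h$ and let $Z$ be as in Lemma \ref{offdiag}. There are
$h'\in(0,h/4]$ and a real trigonometric polynomial $w$ such that $B=ZR_w$
satisfies
\[
\|B\|_{h'}\le2e^{2\pi},\qquad (B^+)^{-1}AB\in\mathcal F_{h'} .
\]
\end{Proposition}

\begin{proof}
Set $h'=e^{-2N^{1/4}}$. Then $h'\le h/4$, because $N\ge h^{-3}$. With $g$ from
Lemma \ref{offdiag}, let $\theta=\hat g(0)\in\R$ and
\[
w(\phi)=\sum_{0<|k|<N}\frac{\hat g(k)}{e^{2\pi i\la k,\alpha\ra}-1}\,
e^{2\pi i\la k,\phi\ra}.
\]
Thus $w^+-w=\mathcal T_Ng-\theta$, and $|w|_{h/2}\le e^{N^{1/4}}$ by \eqref{A1}.
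The function $w$ may be large, but it is real on $\T^d$. So on the strip of
width $h'$,
\[
|\Im w(\phi)|\le|w(\phi)-w(\Re\phi)|\le2\pi Nh'|w|_{h'}
\le2\pi Ne^{-N^{1/4}}\le1 .
\]
Hence $\|R_{\pm w}\|_{h'}\le e^{2\pi}$, which gives the bound on $B$.

Let $A'=(B^+)^{-1}AB$. Since $R_{-w^+}R_gR_w=R_{\theta+\mathcal R_Ng}$, we have
\[
A'=R_{\theta+\mathcal R_Ng}+R_{-w^+}\big((Z^+)^{-1}AZ-R_g\big)R_w .
\]
By \eqref{norms}, $\|\mathcal R_Ng\|_{h'}\le e^{-Nh}$. Together with
Lemma \ref{offdiag}, this gives $\|A'-R_\theta\|_{h'}\le Ce^{-Nh}$. Both $Z$ and
$R_w$ are homotopic to the identity, so $\rho(\alpha,A')=\varrho$ by
Lemma \ref{rot}(1). Lemma \ref{rot}(2) and the inequality $h\ge N^{-1/3}$ now
yield
\[
\|A'-R_\varrho\|_{h'}\le Ce^{-Nh}\le Ce^{-N^{2/3}}\le e^{-4N^{1/2}}=\eps(h').
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{red}}
Take $h_0=\min(h_*,\fr)$, $\eps_*=\eps(h_0)/3$ and $\varrho=\rho(\alpha,A)$. By
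Lemma \ref{rot}(2), $A_0:=A$ belongs to $\mathcal F_{h_0}$. Repeated use of
Proposition \ref{step} gives widths $h_j\le4^{-j}$, maps $B_j=Z_jR_{w_j}$, and
$A_{j+1}=(B_j^+)^{-1}A_jB_j\in\mathcal F_{h_{j+1}}$. The products
$W_j=B_0\cdots B_{j-1}$ satisfy
\[
AW_j=W_j^+A_j,\qquad \|W_j\|_{h_j}\le(2e^{2\pi})^j\le h_j^{-6}.
\]

The $W_j$ need not converge, so we pass to the quadratic forms
$G_j=W_jW_j^\top$, in which the last rotation cancels. Indeed,
\[
G_{j+1}-G_j=W_j(Z_jZ_j^\top-I)W_j^\top ,
\]
and the right side is bounded by $3h_j^{-12}\eps(h_j)^{1/2}$ on the strip of
width $h_j/2$. By the Cauchy estimates, its $C^m$ norm on $\T^d$ is
$O(h_j^{-12-m}\eps(h_j)^{1/2})$, which is summable in $j$ for every $m$. So
$G_j$ converges in $C^\infty$. The limit $G$ is symmetric and nonnegative with
determinant $1$, hence positive definite. Moreover,
\[
\|AG_jA^\top-G_j^+\|_0=\|W_j^+(A_jA_j^\top-I)(W_j^+)^\top\|_0
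\le3h_j^{-12}\eps(h_j)\longrightarrow0 .
\]
Thus $AGA^\top=G^+$. This says that $(B^+)^{-1}AB$ is orthogonal for
$B=G^{1/2}\in C^\infty(\T^d,SL(2,\R))$. \qed

\section{Proof of Lemma \ref{arith}}\label{sec-arith}

It suffices to find, for every large $x$, a cutoff $N\ge x$ that satisfies
\eqref{A1} and for which the divisors in \eqref{A2} are at least a fixed
negative power of $x$. The threshold for $x$ and the power may depend on
$\alpha,\gamma',\tau'$. We then take $M$ large enough.

\subsection{Weak Liouvillean frequencies}
By \eqref{WL1}, there is $U\ge1$ with $\tilde q_{n+1}\le\exp(\tilde q_n^U)$ for
all large $n$. Choose $n$ with $\tilde q_n\le x<\tilde q_{n+1}$, and put
\[
N=\min(\tilde q_{n+1},\,x^{5U})\ge x .
\]
Either $\tilde q_{n+1}=N$, or else $N=x^{5U}$ and
$\tilde q_{n+1}\le\exp(x^U)=\exp(N^{1/5})$. In both cases
$2\tilde q_{n+1}\le\exp(N^{1/4})$ for large $x$. By \eqref{cf}, this proves
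\eqref{A1} for $k=(m,0)$. For all other $k$, \eqref{WL2} gives the better bound
$\gamma N^{-\tau}$. The divisors in \eqref{A2} are at least
$\gamma'(1+x^{5U})^{-\tau'}$. This proves the lemma for $WL$, and completes the
proofs of Theorem \ref{main} and Corollary \ref{cor}.

\subsection{Frequencies in $\Omega(\chi)$}\label{sec-omega}
Choose $n$ with $\tilde q_n\le x^2<\tilde q_{n+1}$, and put
$N=\tilde q_{n+1}^{1/2}>x$. By \eqref{Omega},
\[
q_n'<N^2,\qquad N^{10}<q'_{n+1}<4N^{2\chi},\qquad q'_{n+1}<\tilde q_{n+2}.
\]
Let $k=(k_1,k_2)$ with $|k|<N$.

We first check \eqref{A1}. If $k_1=0\ne k_2$, then \eqref{cf} gives
$\dist{\la k,\alpha\ra}\ge N^{-2\chi}/8$. If $k_1\ne0$, the number
$k_1\tilde p_{n+1}/\tilde q_{n+1}+k_2p_n'/q_n'$ is not an integer, because
$\tilde q_{n+1}$ is coprime to $\tilde p_{n+1}q_n'$ and does not divide $k_1$.
Its distance from $\Z$ is therefore at least $N^{-4}$. By \eqref{cf}, it differs
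from $\la k,\alpha\ra$ by at most $N/q'_{n+1}\le N^{-9}$. In both cases
\eqref{A1} follows for large $x$.

For \eqref{A2}, write $k_1=m_1\tilde q_n+l_1$ and $k_2=m_2q_n'+l_2$, where
$|m_i|\le|k_i|$, $|l_1|<\tilde q_n$ and $|l_2|<q_n'$. Then
$1+|l|\le2q_n'\le8x^{2\chi}$, and $\dist{\la k-l,\alpha\ra}\le|k|/N^2\le1/N$ by
\eqref{cf}. With $\kappa=\gamma'(8x^{2\chi})^{-\tau'}$, we obtain
\[
\dist{2\varrho+\la k,\alpha\ra}\ge
\max\big(\kappa-1/N,\ \gamma'(1+N)^{-\tau'}\big).
\]
If $N\ge2/\kappa$, the first entry is at least $\kappa/2$. Otherwise the second
is at least $\gamma'(1+2/\kappa)^{-\tau'}$. Both bounds exceed a fixed negative
power of $x$ for large $x$. \qed

\end{document}
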